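# THURSTON COMPLEXITY AND LINKING NUMBERS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The search for a simplest spanning surface has been known to be algorithmic since the work of Haken [5] and Schubert [12]. Its cost was understood much later. Agol, Hass and Thurston [1] showed that bounding the genus of a knot is NP-complete when the ambient 3-manifold is part of the input. Lackenby [8] then obtained an NP-complete problem within the 3-sphere, by passing from knots to unoriented links. This note gives a simpler proof of his theorem, which is the main result of [8].

**Upper bound for the Thurston complexity of an unoriented classical link**

For a compact orientable surface $S$, let $\chi_-(S)$ be the sum of $\max\{0,-\chi(S_i)\}$ over its components $S_i$. By a *Seifert surface* for a link $L\subset S^3$ we mean an embedded compact orientable surface that has boundary $L$ and no closed components. It may be disconnected, and it may induce any orientation on $L$. The least value of $\chi_-$ on these surfaces is the *Thurston complexity* $\chi_-(L)$. The decision problem has as input a diagram of $L$ and an integer $k$ in binary, and the question is whether $\chi_-(L)\le k$.

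**Theorem 1.1** (Lackenby). *This problem is NP-complete.*

The hardness proof in [8] joins discs, by bands along a spatial graph, to cables of a knot of large genus. Its lower bound comes from a version of Schubert's inequality for satellite links, which is proved by cutting and pasting along the companion torus. The later account in [9, Section 9] also relies on a companion of large genus.

We keep Lackenby's encoding of 1-in-3-SAT by orientations, including his extra variable, but we use a different link. Each variable becomes a vertical rectangle, and each clause becomes a stack of horizontal polygons. A surface of small complexity that spans the rectangles has too few boundary curves to use up a stack. So it misses one polygon of that stack, and the resulting equation between linking numbers is the clause. This is the whole lower bound: it needs no satellites, no knot genera and no surgery on the surface.

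Linking numbers have been used in hardness proofs for other problems, namely the sublink problem [8], crossing number [3], and the trivial sublink problem (see [2], where an earlier such reduction is credited to Tancer).

For membership in NP, we follow the outline of [1] and [8] and use the same general tools. At the central step, [8] calls on the proof of [10, Theorem 4.1.10] to remove disc patches from a normal sum, as in the lemma of Jaco and Oertel [7, Lemma 2.1]. We prove this step in full. The disc swaps and irregular switches come from those sources, but we leave the disc patches in place and cancel their contributions with one formula. No reduced form for the sum is needed, and split links need no special treatment.

## 2. The Thurston complexity of an unoriented link

We prove Theorem 1.1 in two independent parts, starting with the certificate.

### Membership in NP

Fix an orientation of $L$, and let $X$ be its exterior. Every Seifert surface inducing this orientation meets $\partial X$ in the same oriented curves $\Gamma$, up to isotopy. They are the parallels of the components of $L$ that have linking number zero with $L$. So we may work with *spanning surfaces*: compact oriented surfaces properly embedded in $X$, with oriented boundary $\Gamma$ and no closed components.

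In polynomial time we can build a simplicial triangulation of $X$ in which $\Gamma$ is normal and meets each edge at most once. To do so, draw $L$ on a cubical grid and remove a tube around each component. Draw $\Gamma$ on the tubes, with the twisting read off from the crossing signs, and triangulate so that it is a subcomplex. Then subdivide barycentrically and push $\Gamma$ slightly to one side. Let $t$ be the number of tetrahedra. The *weight* $w(F)$ of a surface $F$ is the number of points in which it meets the edges.

A normal surface $F$ is determined by its vector $[F]$ of $7t$ triangle and square counts. It is *fundamental* if this vector is not the sum of the vectors of two non-empty normal surfaces. We use the basic theory of normalisation and normal sums [10, Chapter 3], the loop theorem, and the following two results.

* Each co-ordinate of a fundamental surface is less than $t\,2^{7t+2}$ [6, Lemma 6.1].
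* The homeomorphism types of the components of a normal surface $F$, with multiplicities, can be computed from $[F]$ in time polynomial in $t$ and $\log w(F)$ [1, Corollary 17].

Among the spanning surfaces of maximal Euler characteristic, choose $S$ of least weight. It has three properties.

First, $S$ minimises $\chi_-$. Compressing a spanning surface along an essential curve and discarding any closed component increases $\chi$ and does not increase $\chi_-$. So $S$ is incompressible, and we need only compare it with other incompressible spanning surfaces. By the loop theorem, each of these has exactly $u$ disc components, where $u$ is the number of curves of $\Gamma$ that are null-homotopic in $X$. Hence they all satisfy $\chi_-=u-\chi$.

Second, we may take $S$ to be normal. Since $\Gamma$ is normal and meets each edge at most once, normalisation makes no moves at the boundary. It uses isotopies and surgeries along discs, none of which increases the weight. A surgery adds $2$ to $\chi$ and splits off at most one closed component, which we discard. So $\chi$ does not decrease.

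Third, $S$ has no improvement, in the following sense. A *return* is an arc of intersection with a face that has both ends on one edge. An *improvement* is a properly embedded oriented surface $F$ with oriented boundary $\Gamma$, no sphere components and $\chi(F)\ge\chi(S)$, such that either $w(F)<w(S)$, or $w(F)=w(S)$ and $F$ has a return. The ends of a return lie on an interior edge, so an isotopy across that edge lowers the weight. After discarding closed components, an improvement would therefore contradict the choice of $S$.

**Lemma 2.1.** *There are no normal surfaces $A$ and $B$, with $B$ closed and non-empty, such that $[S]=[A]+[B]$.*

*Proof.* Suppose that there are. Place $A$ and $B$ in general position, meeting the faces in straight segments. Then $S$ is obtained by making the regular switch along each circle of $A\cap B$.

We recall why a return appears if any switch is made irregularly. At a crossing $x$ in a face, the irregular switch joins two half-segments that run to the same edge $e$. Consider the triangle spanned by $x$ and $e$. Each segment ending on $e$ leaves this triangle once. Any other segment misses the triangle, since it is disjoint from one of the two segments through $x$. The switch at $x$ removes two exits, and so some arc starting on $e$ must end on $e$.

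As $B$ is a closed surface in $S^3$, it is two-sided. So each regular switch leaves an *exchange annulus* $R$ joining the two sheets that it separates. These annuli miss the edges and each other, and $R\cap S=\partial R$. Near $R$, the union $S\cup R$ is a circle times the letter H, with $R$ as the crossbar.

The boundaries of these annuli are the *trace curves*. They cut $S$ into pieces, which we colour red if they come from $A$ and blue if they come from $B$. Two diagonally opposite legs of the H are red, and the other two are blue.

Let $S_R$ be the result of making the switch at $R$ irregular instead. Thus $S$ is cut along $\partial R$, one copy of $R$ joins the two upper legs, and another joins the two lower legs. This surface has the same boundary, weight and Euler characteristic as $S$, and it has a return.

By the loop theorem, if one curve of $\partial R$ bounds a disc in $S$, then so does the other. In this case we call $R$ *trivial* and denote the discs by $D_R$ and $D'_R$. They are disjoint or nested. Otherwise we call $R$ *essential*.

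*Claim 1. If $R$ is trivial, then $D_R$ and $D'_R$ have equal weights, and opposite colours next to their boundaries.*

Suppose that $w(D_R)<w(D'_R)$, say. Replace $D'_R$ by the disc $R\cup D_R$, using a parallel copy of $D_R$ if the two discs are disjoint. The result is an improvement. So the weights are equal.

If the colours agree, then the discs contain diagonally opposite legs. When the discs are disjoint, $S_R$ is $S$ with the two discs interchanged. When they are nested, $S_R$ consists of a surface homeomorphic to $S$ and a torus, formed by closing up the annulus between their boundaries. (There are no Klein bottles in $S^3$.) In both cases $S_R$ is an improvement. This proves the claim.

Now note that cutting $S$ along essential curves, and joining some of the pieces by annuli, never produces a sphere. Indeed, such a sphere would be a component of $S$, or else would contain an innermost piece that is a disc.

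*Claim 2. If $R$ is essential, then the orientations of its two red legs extend over $R$.*

The red and blue legs at a trace curve induce opposite orientations on that curve. So if the claim fails, then the orientations of the two upper legs extend over $R$, as do those of the two lower legs. This orients $S_R$, which has no spheres and is therefore an improvement. This proves the claim.

For each trivial $R$, name the discs so that $D_R$ is red next to its boundary and $D'_R$ is blue next to its boundary. On the complement of the trace curves in $S$, consider the following sum of indicator functions:
$$g=\mathbf 1_{\rm blue}+\sum_{R\ {\rm trivial}}\bigl(\mathbf 1_{D_R}-\mathbf 1_{D'_R}\bigr).$$
The jumps cancel across each inessential trace curve. All trace curves within a disc are inessential, so $g$ is constant on each outermost disc, and equal there to its value just outside. Outside the discs, $g=\mathbf 1_{\rm blue}$.

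Hence $g$ takes only the values $0$ and $1$. It divides $S$ into corresponding subsurfaces $S_0$ and $S_1$, which meet along the essential trace curves, with $S_0$ on the red side. Since $B$ is closed, $\Gamma\subset S_0$. Summing $g$ over the points where $S$ meets the edges, and using Claim 1, we get
$$w(S_1)=w(B)>0.$$
Also $\chi(S_1)\le0$, because $S_1$ has no closed components and its boundary curves are essential in $S$.

Let $F$ be the union of $S_0$ and the essential exchange annuli. It is an embedded surface with boundary $\Gamma$ and no spheres, and it is oriented by Claim 2. Moreover,
$$\chi(F)=\chi(S)-\chi(S_1)\ge\chi(S),\qquad w(F)=w(S)-w(B)<w(S).$$
So $F$ is an improvement, which is a contradiction. $\square$

Express $[S]$ as a sum of vectors of fundamental surfaces. By the lemma, every summand meets an edge in $\partial X$. There are at most $6t$ such edges, and $S$ meets each at most once. So there are at most $6t$ summands, and the co-ordinates of $[S]$ are less than $6t^2\,2^{7t+2}$.

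The certificate is an orientation of $L$ together with a non-negative integer vector satisfying this bound. The verifier builds the triangulation and checks the matching equations and quadrilateral constraints. It checks that the arc counts in $\partial X$ are those of $\Gamma$. It then uses [1] to check that the surface is orientable, has no closed components and has $\chi_-\le k$. All this takes polynomial time.

An accepted surface extends to a Seifert surface for $L$. Conversely, if $\chi_-(L)\le k$, take the orientation induced by an optimal Seifert surface. The vector $[S]$ for this orientation is accepted. So the problem is in NP.

### NP-hardness

We reduce from 1-in-3-SAT without negations, which is NP-complete ([11]; see [4, Problem LO4]). An instance is a list of three-element sets of variables. A solution is a truth assignment in which each set has exactly one true member.

As in [8], add one extra variable to all the sets. We obtain four-element sets $Q_1,\dots,Q_m\subset\{1,\dots,n\}$, where $n$ counts the extra variable. The instance has a solution if and only if there are signs $\varepsilon_1,\dots,\varepsilon_n\in\{\pm1\}$ with
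$$\sum_{i\in Q_j}\varepsilon_i=0\qquad(j=1,\dots,m).\tag{$*$}$$
Indeed, by reversing all the signs if necessary, we may give the extra variable the sign $+1$. Then $(*)$ says that exactly one other member of each $Q_j$ has the sign $+1$.

We now construct the link in $\mathbb R^3$. For $1\le i\le n$, let $V_i$ be the boundary of the vertical rectangle
$$\Delta_i=\{i\}\times[0,2]\times[0,m+1].$$
For $1\le j\le m$, let $C_j$ be the simple closed polygon in the plane $z=j$ whose successive vertices have $(x,y)$ co-ordinates
$$(0,-2),\ (1,y_1),\ \dots,\ (n,y_n),\ (n+1,-2),$$
where $y_i=1$ if $i\in Q_j$ and $y_i=-1$ otherwise. Thus $C_j$ passes once through $\Delta_i$, in the direction of increasing $x$, if $i\in Q_j$. It misses the other rectangles. Give the rectangles the reference orientations for which these intersections are positive.

The *$j$th stack* consists of $4m+2n$ vertical translates of $C_j$, evenly spaced between heights $j$ and $j+\frac12$. Let $L$ be the union of the curves $V_i$ and the $m$ stacks. It has polynomially many edges, with explicit rational vertices, and so a diagram can be computed in polynomial time. Theorem 1.1 now follows from the next statement.

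**Proposition 2.2.** *The equations $(*)$ have a solution in signs if and only if $\chi_-(L)\le4m$.*

*Proof.* Given a solution, orient each $\Delta_i$ by $\varepsilon_i$ times its reference orientation. The $j$th stack lies on a vertical annulus. Let $U_j$ be a thin solid torus neighbourhood of this annulus. The rectangles meet $U_j$ in four meridian discs, two of each sign. Whatever their cyclic order, these discs can be split into two adjacent pairs, each containing both signs. Remove the discs, and join each pair of holes by the annulus of $\partial U_j$ between them. The orientations extend over these tubes.

Doing this for every $j$ gives a Seifert surface for $V_1\cup\dots\cup V_n$ with Euler characteristic $n-4m$. At most $n$ of its components are discs, so it has $\chi_-\le4m$. The curves of the $j$th stack, taken in consecutive pairs, bound disjoint annuli inside $U_j$. Adding these annuli gives a Seifert surface for $L$ and does not change $\chi_-$.

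Conversely, let $S$ be an oriented Seifert surface for $L$ with $\chi_-(S)\le4m$. Define $\varepsilon_i$ so that $S$ induces $\varepsilon_i$ times the reference orientation on $V_i$. Let $F$ be the union of the components of $S$ that contain some $V_i$. There are at most $n$ of these. A connected orientable surface has at most $\chi_-+2$ boundary curves, and so $F$ has at most $4m+2n$.

Since $n$ of these curves are the $V_i$, no stack lies entirely in $\partial F$. So for each $j$, some curve $C$ of the $j$th stack lies on another component of $S$, and is disjoint from $F$. Hence $\operatorname{lk}(C,\partial F)=0$. The horizontal curves in $\partial F$ contribute nothing to this linking number, as each is separated from $C$ by a plane. Orienting $C$ like $C_j$, we conclude that
$$0=\operatorname{lk}(C,\partial F)=\sum_{i\in Q_j}\varepsilon_i.\qquad\square$$

## 3. Conclusion

In the link $L$ above, the vertical components bound disjoint flat discs, and so do the horizontal ones. The problem is therefore NP-hard even for links that are a union of two unlinks. Knotted components play no part in the reduction. What makes these instances hard is the choice of an orientation for which prescribed linking numbers vanish.
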